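\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclareMathOperator{\Int}{int}
\newcommand{\II}{\mathcal I}
\newcommand{\PM}{\mathcal P}
\newcommand{\DD}{\mathcal D}

\title[Antichains in products of chains]{Asymptotically Enumerating Antichains\\ in Products of Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dedekind's problem asks for the number of antichains in the Boolean lattice. For its extension to the grid $\{0,\dots,t-1\}^n$, asymptotic formulas have been available only for $t=2$ (Korshunov) and $t=3$ (Jenssen, Park, and Sarantis).

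We determine this number up to a factor of $1+o(1)$ for every fixed $t$, and more generally for every product of chains of bounded length. The formula consists of finitely many terms of a cluster expansion. To prove convergence, we establish a container lemma in which fractional matchings take the place of any regularity assumption on the degrees.
\end{abstract}

\maketitle

\section{Introduction}

The enumeration of antichains goes back to Dedekind, who asked in 1897 for their number in the Boolean lattice $\{0,1\}^n$. Every subset of a middle level is an antichain, and Kleitman~\cite{Kle69} showed that these subsets already give the logarithm of the answer asymptotically. The number itself was determined up to a factor of $1+o(1)$ by Korshunov~\cite{Kor81}, and again by Sapozhenko~\cite{Sap89} with his graph container method. A typical antichain turns out to be a subset of a middle level together with a sparse set of \emph{defects} in the two adjacent levels. Defects are rare because each of them rules out the roughly $n/2$ comparable elements of the middle level.

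It is natural to replace $\{0,1\}$ by a longer chain $[t]\coloneqq\{0,\dots,t-1\}$. Write $\alpha(P)$ for the number of antichains in a poset $P$. Then $\alpha([t]^n)$ also counts the monotone functions $[t]^n\to\{0,1\}$ and the $(n-1)$-dimensional partitions that fit into a cube of side $t$. Moreover, Moshkovitz and Shapira~\cite{MS14} proved that $\alpha([t]^n)+1$ is the $n$-colour Ramsey number of the monotone $3$-uniform path with $t$ edges.

Most work on $\alpha([t]^n)$ concerns its logarithm; see Noel, Scott, and Sudakov~\cite{NSS18}, Pohoata and Zakharov~\cite{PZ24}, and Park, Sarantis, and Tetali~\cite{PST23}. Falgas-Ravry, R\"aty, and Tomon~\cite{FRT23} showed that $\log_2\alpha([t]^n)=(1+O(\log^3 n/n))\ell$ for all $t$, where $\ell$ is the size of a middle level. Estimates of this kind leave a doubly exponential factor undetermined. Recently, Jenssen, Park, and Sarantis~\cite{JPS26} answered a question of Sapozhenko by finding the asymptotics of $\alpha([3]^n)$ itself. To our knowledge, no such formula was known for any $t\geq 4$.

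We settle the problem for every fixed $t$. Let $\Phi(z)\coloneqq 1+\frac12(z+\dots+z^{t-1})$, and let $\lambda$ be the minimum of $z^{-(t-1)/2}\Phi(z)$ over $z>0$, attained at $z=\zeta$. Let $v$ be the variance of the distribution with probability generating function $\Phi(\zeta z)/\Phi(\zeta)$. The quantities $T_i$ below are finite sums over local configurations of $i$ defects, defined in Section~\ref{sec:statement}.

\begin{theorem}\label{thm:grid}
Fix $t\geq2$ and let $j\coloneqq\lfloor 2\log_2t\rfloor$. Put $(\theta,\beta)\coloneqq(1,2\zeta^{-1})$ if $(t-1)n$ is even and $(\theta,\beta)\coloneqq(2,\zeta^{-1/2}+\zeta^{-3/2})$ otherwise. Then, as $n\to\infty$,
\[
 \alpha([t]^n)=(1+o(1))\cdot\theta\cdot2^{\ell}\cdot\exp(T_1+\dots+T_j)\,.
\]
Furthermore,
\[
 \alpha([t]^n)=2^\ell\cdot\exp\left((\beta+o(1))\frac{\lambda^n}{\sqrt{2\pi vn}}\right).
\]
\end{theorem}

Our main result (Theorem~\ref{thm:main}) allows the chains to have different lengths, so it covers the divisor lattice of every integer with bounded prime exponents. It also gives arbitrarily many further terms and describes a typical antichain.

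Our truncation step follows Arras, Garbe, and Joos~\cite{AGJ24}, who count independent sets in regular partite hypergraphs. They give a defect set $S$ the weight $2^{-\abs{N(S)}}$ times the number of ways to complete $S$, control this weight by means of a matching, and truncate the resulting cluster expansion at a constant size. Our weights have a similar form, where the completions of $S$ are the down-sets lying above it. The use of cluster expansions together with containers is due to Jenssen and Perkins~\cite{JP20}. It was brought to Dedekind's problem by Jenssen, Malekshahian, and Park~\cite{JMP24} and is also the method of~\cite{JPS26}. Our polymer model and our induction over the levels are variants of those in these last two papers.

The difficulty for $t\geq4$ is irregularity. Near the middle of $[3]^n$, the two ends of an edge between consecutive levels have almost the same degree. Near the middle of $[4]^n$, an element with about $3n/4$ twos and $n/4$ zeros has about $3n/4$ lower covers, each of which has about $n$ upper covers. On the other hand, consecutive levels may expand by a factor of only $1+O(1/n)$, so a container argument has almost no room for error.

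We overcome this by using two edge weightings. The first, built from the $\mathfrak{sl}_2$-weights familiar from Proctor's work~\cite{Pro82}, gives every edge weight $\Theta(1/n)$ but is only approximately a fractional matching. It serves to locate a defect set roughly. The second is less evenly spread but is an exact fractional matching, and it serves to refine the approximation. It is obtained by symmetrising the product flow of Harper~\cite{Har74} and of Hsieh and Kleitman~\cite{HK73}. The idea of using such well-spread flows to count antichains is from~\cite{FRT23}.

Section~\ref{sec:statement} sets up the polymer model, states the main theorem, and deduces Theorem~\ref{thm:grid}. Section~\ref{sec:tools} gathers our tools. In Section~\ref{sec:proof}, we derive the main theorem from Lemma~\ref{lem:KP}, which is then proved in Section~\ref{sec:KP}. The exact fractional matching is constructed in the appendix.

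\section{Statement of the main theorem}\label{sec:statement}

\subsection{Cluster expansion}
A \emph{polymer model} consists of a finite family $\PM$ of non-empty sets called \emph{polymers}, a symmetric \emph{compatibility} relation $\sim$ with $S\nsim S$ for all $S\in\PM$, and weights $w(S)\geq0$. Its \emph{partition function} is
\[
 \Xi\coloneqq\sum_{\mathcal S}\prod_{S\in\mathcal S}w(S)\,,
\]
where $\mathcal S$ ranges over all sets of pairwise compatible polymers, including the empty one.

For a tuple $\Gamma=(S_1,\dots,S_r)$ of polymers, let $H_\Gamma$ be the graph on $\{1,\dots,r\}$ in which distinct $i,i'$ are adjacent if $S_i\nsim S_{i'}$. We call $\Gamma$ a \emph{cluster} if $H_\Gamma$ is connected. Its \emph{size} and \emph{weight} are
\[
 \norm\Gamma\coloneqq\sum_{i=1}^r\abs{S_i}
 \qquad\text{and}\qquad
 w(\Gamma)\coloneqq\frac1{r!}\sum_{F}(-1)^{\abs{E(F)}}\prod_{i=1}^rw(S_i)\,,
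\]
where $F$ ranges over the connected spanning subgraphs of $H_\Gamma$. We write
\[
 T_i\coloneqq\sum_{\norm\Gamma=i}w(\Gamma)\,.
\]
The series $\sum_\Gamma w(\Gamma)$ is the \emph{cluster expansion} of $\log\Xi$.

\subsection{Polymer model}
Fix $t\geq 2$. A \emph{box} of dimension $n$ is a poset $P=[t_1]\times\dots\times[t_n]$ with $2\leq t_i\leq t$, ordered coordinatewise. The \emph{rank} of $x\in P$ is $\abs x\coloneqq\sum_ix_i$, and the \emph{level} $L_k$ is the set of elements of rank $k$. We put
\[
 R\coloneqq\sum_{i=1}^n(t_i-1)\,,\qquad m\coloneqq\lfloor R/2\rfloor\,,\qquad \ell\coloneqq\abs{L_m}\,,
\]
and let $\theta$ be $1$ if $R$ is even and $2$ if $R$ is odd. The \emph{reflection} $\bar x\coloneqq(t_i-1-x_i)_i$ reverses the order and maps $L_k$ to $L_{R-k}$. We write $\II(Q)$ for the set of down-sets of a poset $Q$. Passing to maximal elements shows that $\alpha(P)=\abs{\II(P)}$.

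Let $k>R/2$ and $A\subseteq L_k$. The \emph{shadow} $\partial A\subseteq L_{k-1}$ is the set of lower covers of elements of~$A$. The \emph{closure} and the \emph{interior} of $A$ are
\begin{align*}
 [A]&\coloneqq\{x\in L_k:\partial\{x\}\subseteq\partial A\}\,,\\
 \Int(A)&\coloneqq\{z\in P:\abs z>k\text{ and every $x\in L_k$ below $z$ lies in $A$}\}\,.
\end{align*}
We define
\begin{equation}\label{eq:weight}
 h(A)\coloneqq\abs{\II(\Int(A))}\qquad\text{and}\qquad w(A)\coloneqq h(A)\cdot2^{-\abs{\partial A}}\,.
\end{equation}
Thus $h(A)$ is the number of ways in which a down-set meeting $L_k$ in $A$ can continue above $L_k$.

Join two elements of $L_k$ if they have a common lower cover. A non-empty set is \emph{$2$-linked} if it is connected in this graph, and \emph{components} refer to this graph as well. A \emph{$k$-polymer} is a $2$-linked set $S\subseteq L_k$, which in the case $k=(R+1)/2$ is also required to satisfy $\abs{[S]}\leq\ell/2$.

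Our set $\PM$ consists of the $(m+1)$-polymers and the reflections of the $(R-m+1)$-polymers. The latter lie in $L_{m-1}$ and keep their weights~\eqref{eq:weight} under reflection. For $S\subseteq L_{m-1}\cup L_{m+1}$, let $N(S)$ be the set of elements of $L_m$ comparable to an element of $S$. We declare $S\sim S'$ if $N(S)\cap N(S')=\emptyset$. Finally, we put
\[
 d(x)\coloneqq\abs{N(\{x\})}\qquad\text{and}\qquad E_i\coloneqq\sum_{x\in L_{m-1}\cup L_{m+1}}2^{-id(x)}\,.
\]

\subsection{Main theorem}
We can now state our result in full.

\begin{theorem}\label{thm:main}
For all $t\geq2$ and $j\geq1$, there are $c,C,n_0>0$ such that every box $P$ of dimension $n\geq n_0$ satisfies
\[
 \alpha(P)=\theta\cdot2^\ell\cdot\exp(T_1+\dots+T_j+\varepsilon)
 \qquad\text{with}\qquad\abs\varepsilon\leq Cn^{2j}E_{j+1}\,.
\]
Moreover, all but a fraction of at most $e^{-cn^2}$ of the antichains of $P$ lie in $L_{m'-1}\cup L_{m'}\cup L_{m'+1}$ for some $m'\in\{m,R-m\}$.
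\end{theorem}

An element of rank above $R/2$ has at least $n/(2t)$ non-zero coordinates and hence at least as many lower covers. This has two consequences. Firstly, $E_{j+1}\leq t^n2^{-(j+1)n/(2t)}$, so $\varepsilon\to0$ whenever $j\geq2t\log_2t$. Secondly, for large $n$, a $2$-linked set of bounded size has empty interior and a closure of size $O(n)$. The terms $T_1,\dots,T_j$ therefore involve only the weights $2^{-\abs{N(S)}}$ of $2$-linked sets with at most $j$ elements. In particular, $T_1=E_1$.

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $\Phi_i(z)\coloneqq1+2^{-i}(z+\dots+z^{t-1})$ and $\lambda_i\coloneqq\min_{z>0}z^{-(t-1)/2}\Phi_i(z)$. Then $E_i$ is the sum of the coefficients of $z^{m+1}$ and $z^{R-m+1}$ in $\Phi_i(z)^n$. Evaluating at the minimiser gives
\begin{equation}\label{eq:Ei}
 E_i=O(\lambda_i^n)\,.
\end{equation}
The choice $z=2^{i/(t-1)}$ shows that $\lambda_i\leq t2^{-i/2}$. Hence $\lambda_{j+1}<1$ for $j=\lfloor2\log_2t\rfloor$, and the first formula follows from Theorem~\ref{thm:main}.

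As $\zeta$ is a minimiser, the distribution with generating function $\Phi(\zeta z)/\Phi(\zeta)$ has mean $(t-1)/2$. By the local limit theorem, the coefficient of $z^s$ in $\Phi(z)^n$ is therefore
\[
 (1+o(1))\,\frac{\zeta^{R/2-s}\lambda^n}{\sqrt{2\pi vn}}
\]
for $s=R/2+O(1)$. This gives $T_1=(\beta+o(1))\lambda^n/\sqrt{2\pi vn}$. Since $\lambda_2<\lambda_1=\lambda$ and $\lambda\geq\sqrt2$, the second formula follows from~\eqref{eq:Ei} and Theorem~\ref{thm:main} with $j=1$.
\end{proof}

For small $t$, the formula is short enough to write out.

\begin{theorem}\label{thm:four}
For $t\in\{2,3,4\}$, we have
\[
 \alpha([t]^n)=(1+o(1))\cdot\theta\cdot2^\ell\cdot\exp\Bigg(E_1-\frac{E_2}2+\sum_{\{x,x'\}}2^{-d(x)-d(x')}-\sum_{x'<x}2^{-d(x)-d(x')}\Bigg).
\]
The first sum is over pairs of distinct elements, both in $L_{m+1}$ or both in $L_{m-1}$, that are comparable to a common element of $L_m$. The second is over comparable $x'\in L_{m-1}$ and $x\in L_{m+1}$.
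\end{theorem}

\begin{proof}
Taking $z=2$ shows that $\lambda_3<1$ in all three cases, so by~\eqref{eq:Ei} we may take $j=2$. An ordered pair $(\{x\},\{x'\})$ of incompatible singletons has weight $-\frac122^{-d(x)-d(x')}$. The pairs with $x=x'$ contribute $-E_2/2$, and those in different levels give the second sum. A pair as in the first sum contributes $-2^{-d(x)-d(x')}$ in this way and a further $2^{1-d(x)-d(x')}$ as a polymer of size~$2$.
\end{proof}

For $t=2$ and even $n$, the exponent equals $\binom n{n/2-1}\big(2^{-n/2}+(n^2-2n-16)2^{-n-5}\big)$, in agreement with Korshunov's formula. The case $t=3$ is the one treated in~\cite{JPS26}.

\section{Tools and notation}\label{sec:tools}

The letters $c$ and $C$ denote positive constants whose values may change from line to line. They depend only on $t$, and in Section~\ref{sec:proof} also on $j$, as do the constants implicit in $O(\cdot)$. We assume that $n$ is large in terms of these parameters, and set $\delta\coloneqq1/(2t)$.

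An \emph{edge} is a pair $xy$ in which $x$ covers $y$. Given a weighting $\omega$ of the edges between two consecutive levels, we write $\omega(A,B)$ for the total weight of the edges between $A$ and $B$, and $\omega(x)$ for the total weight of the edges at $x$.

\subsection{Fractional matchings}
If $x$ is obtained from $y$ by raising the $i$th coordinate, give the edge $xy$ the weight $b(xy)\coloneqq x_i(t_i-x_i)\in[1,t^2]$. The total weights of the edges going down from $x$ and going up from $y$ are
\[
 b^-(x)=\sum_lx_l(t_l-x_l)\geq\abs x
 \qquad\text{and}\qquad
 b^+(y)=\sum_l(y_l+1)(t_l-1-y_l)=b^-(y)+R-2\abs y\,.
\]
Since $b^-(x)-b^-(y)=t_i-1-2y_i$, every edge $xy$ satisfies
\begin{equation}\label{eq:sl2}
 \big|b^+(y)-b^-(x)-(R-2\abs y)\big|\leq t\,.
\end{equation}

\begin{lemma}\label{lem:levels}
Let $M(u)\coloneqq\abs{L_u}$ be the level sizes of a box of dimension $r$ and top rank $R$.
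\begin{enumerate}[\upshape(i)]
\item We have $M(u)=M(R-u)$, and $M(u-1)M(u')\geq M(u)M(u'-1)$ whenever $u\geq u'$.
\item If $0\leq u<R$, then $\abs{M(u+1)/M(u)-1}\leq(\abs{2u-R}+t)/(u+1)$.
\item If $r$ is large and $u\geq R/2$, then $M(u+1)\leq(1-c/r)M(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because convolution preserves symmetry and log-concavity without internal zeros. For (ii), sum over the edges $xy$ between $L_{u+1}$ and $L_u$ to get $M(u+1)=\sum b(xy)/b^-(x)$ and $M(u)=\sum b(xy)/b^+(y)$. Thus $M(u+1)/M(u)$ is a weighted average of the ratios $b^+(y)/b^-(x)$, and~\eqref{eq:sl2} applies.

By (i), it suffices to prove (iii) when $s\coloneqq u-R/2\in\{0,\frac12\}$. Let $\varphi_i$ be the characteristic function of the centred uniform distribution on $[t_i]$, let $v_i$ be its variance, and let $V\coloneqq\sum_iv_i=\Theta(r)$. Fourier inversion gives
\[
 M(u)=\frac{\abs P}{2\pi}\int_{-\pi}^\pi\cos(s\xi)\prod_{i=1}^r\varphi_i(\xi)\,d\xi\,,
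\]
and the same formula with $s+1$ in place of $s$ gives $M(u+1)$. We have $\abs{\varphi_i(\xi)}\leq e^{-c\xi^2}$ on $[-\pi,\pi]$, and $\log\varphi_i(\xi)=-v_i\xi^2/2+O(\xi^4)$ near $0$. Also, $\cos(s\xi)-\cos((s+1)\xi)=(s+\frac12)\xi^2+O(\xi^4)$. After rescaling $\xi$ by $\sqrt V$, dominated convergence yields
\[
 M(u)=(1+o(1))\frac{\abs P}{\sqrt{2\pi V}}
 \qquad\text{and}\qquad
 M(u)-M(u+1)=\frac{s+\frac12+o(1)}V\cdot\frac{\abs P}{\sqrt{2\pi V}}\,.\qedhere
\]
\end{proof}

The first assertion of the next lemma is classical~\cite{Har74,HK73}. We prove both in the appendix.

\begin{lemma}\label{lem:flow}
For every box and every $1\leq k\leq R$, there is a non-negative weighting $\omega$ of the edges between $L_k$ and $L_{k-1}$ with $\omega(x)=1$ for all $x\in L_k$ and $\omega(y)=\abs{L_k}/\abs{L_{k-1}}$ for all $y\in L_{k-1}$. If $\abs{k-R/2}\leq t$, then $\omega$ can be chosen such that every edge has weight $O(n^{-1/2})$.
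\end{lemma}

Summing $\omega$ over the edges at a set $A\subseteq L_k$ gives the \emph{normalised matching property}
\begin{equation}\label{eq:NM}
 \frac{\abs{\partial A}}{\abs{L_{k-1}}}\geq\frac{\abs A}{\abs{L_k}}\,.
\end{equation}
The two weightings announced in the introduction are the following.

\begin{lemma}\label{lem:two}
Let $k>R/2$. There are non-negative weightings $\sigma,\omega$ of the edges between $L_k$ and $L_{k-1}$ such that $\sigma(x)=\omega(x)=1$ for all $x\in L_k$ and
\begin{enumerate}[\upshape(i)]
\item $\sigma(y)\leq1+C/n$ for all $y\in L_{k-1}$, and $c/n\leq\sigma(xy)\leq C/n$ for all edges $xy$;
\item $\omega(y)\leq1$ for all $y\in L_{k-1}$, and $\omega(xy)\leq C/\sqrt n$ for all edges $xy$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma(xy)\coloneqq b(xy)/b^-(x)$. We have $n/2\leq b^-(x)\leq t^2n$, and $\sigma(y)$ is at most the largest ratio $b^+(y)/b^-(x)$ over the edges $xy$. As $R-2\abs y\leq1$, part (i) follows from~\eqref{eq:sl2}.

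If $2(k-1)-R\geq t$, then~\eqref{eq:sl2} gives $b^+(y)\leq b^-(x)$ for all edges, and we take $\omega\coloneqq\sigma$. Otherwise $k-R/2\leq t$, and we use Lemma~\ref{lem:flow}, noting that $\abs{L_k}\leq\abs{L_{k-1}}$.
\end{proof}

\subsection{Expansion properties}
Every element of rank above $R/2$ has at least $\delta n$ lower covers. Two distinct elements have at most one common lower cover and at most one common upper cover. Consequently, if $k>R/2$ and $A\subseteq L_k$, then
\begin{equation}\label{eq:tiny}
 \abs{\partial A}\geq s\delta n-\tbinom s2\geq\tfrac12s\delta n
 \qquad\text{for every integer }0\leq s\leq\min\{\abs A,\delta n\}\,.
\end{equation}

For larger sets, we use the theorem of Clements and Lindstr\"om~\cite{CL69}. It states that if $t_1\leq\dots\leq t_n$, then among all subsets of $L_k$ of a given size, the initial segment of the lexicographic order has the smallest shadow. Here $x$ precedes $x'$ if $x_i<x_i'$ at the first index where they differ.

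\begin{lemma}\label{lem:expansion}
There is $c_0=c_0(t)>0$ such that the following holds for $k>R/2$ and $\emptyset\neq A\subseteq L_k$.
\begin{enumerate}[\upshape(i)]
\item We have $\abs A\leq\abs{\partial A}$ and $\delta n\abs A\leq2\abs{\partial A}\log_2(2\abs{\partial A})$.
\item If $k\geq R/2+1$ or $\abs A\leq\ell/2$, then $\abs A\leq(1-c_0/n)\abs{\partial A}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (i) follows from~\eqref{eq:NM}. For the second, we claim that a non-empty set $W\subseteq P$ spans at most $\abs W\log_2\abs W$ edges. Indeed, if $\abs W\geq2$, cut $W$ by a hyperplane orthogonal to a coordinate axis into non-empty parts of sizes $p\leq q$. The edges across the cut form a matching. By induction, $W$ therefore spans at most $p\log_2p+q\log_2q+p\leq(p+q)\log_2(p+q)$ edges. Now take $W=A\cup\partial A$, which spans at least $\delta n\abs A$ edges.

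For $k\geq R/2+1$, part (ii) follows from~\eqref{eq:NM} and Lemma~\ref{lem:levels}(iii). So let $k=(R+1)/2$ and $\abs A\leq\ell/2$. We may assume that $t_1\leq\dots\leq t_n$ and that $A$ is an initial segment. Then there are $i\in\{0,\dots,t_1-1\}$ and $\rho\in[0,1]$ such that $A$ consists of all $x\in L_k$ with $x_1<i$ and a proportion $\rho$ of those with $x_1=i$.

Let $M$ denote the level sizes of the box formed by the last $n-1$ coordinates, and let $\Delta_l\coloneqq M(k-l)-M(k)$. The sequence $M$ is symmetric about $k-t_1/2$, so $\Delta_0=\Delta_{t_1}=0$. For $1\leq l\leq t_1-1$, Lemma~\ref{lem:levels} gives
\[
 M(k-l)\geq M(k-1)\geq\frac{\ell}{2t}\qquad\text{and}\qquad\Delta_l\geq\frac cnM(k-l)\,.
\]
Applying~\eqref{eq:NM} separately for each value of the first coordinate, we obtain
\begin{align*}
 \abs{\partial A}-\abs A
 &\geq\sum_{l<i}\big(M(k-1-l)-M(k-l)\big)+\rho\big(M(k-1-i)-M(k-i)\big)\\
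 &=(1-\rho)\Delta_i+\rho\Delta_{i+1}\,.
\end{align*}
If $i=0$, this is at least $\frac cn\rho M(k)=\frac cn\abs A$. If $i=t_1-1$, it is at least $\frac cn(1-\rho)M(k-i)=\frac cn(\ell-\abs A)$. In all other cases, it is at least $c\ell/(2tn)$. Since $\abs A\leq\ell/2$, the assertion follows.
\end{proof}

\subsection{Koteck\'y--Preiss condition}
Convergence of the cluster expansion will come from the following criterion. We write $\Gamma\nsim S$ if some polymer of $\Gamma$ is incompatible with $S$.

\begin{theorem}[Koteck\'y and Preiss~\cite{KP86}]\label{thm:KP}
Let $f,\gamma\colon\PM\to[0,\infty)$ be such that every $S\in\PM$ satisfies $\sum_{S'\nsim S}w(S')e^{f(S')+\gamma(S')}\leq f(S)$. Then $\sum_\Gamma w(\Gamma)$ converges absolutely to $\log\Xi$, and every $S\in\PM$ satisfies
\[
 \sum_{\Gamma\nsim S}\abs{w(\Gamma)}\exp\bigg(\sum_{S'\in\Gamma}\gamma(S')\bigg)\leq f(S)\,.
\]
\end{theorem}

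\subsection{2-linkedness}
We use two standard counting bounds. For the first, see~\cite{Gal19} or~\cite[Section~3.3]{AGJ24}.

\begin{lemma}\label{lem:count}
In a graph of maximum degree at most $\Delta\geq1$, each vertex lies in at most $e(e\Delta)^{s-1}$ connected sets of size $s$. For $0<s\leq q$, a set of size at most $q$ has at most $(eq/s)^s$ subsets of size at most $s$.
\end{lemma}

Our weights factorise over components.

\begin{lemma}\label{lem:mult}
If $k>R/2$ and $A\subseteq L_k$ has components $S_1,\dots,S_r$, then $w(A)=\prod_iw(S_i)$.
\end{lemma}

\begin{proof}
The shadows of the components are disjoint, so it suffices to show that $h(A)=\prod_ih(S_i)$. If $\abs z>k$, then the elements of $L_k$ below $z$ form a $2$-linked set. Indeed, one can move from such an element $x$ towards another one $x'$ by lowering a coordinate where $x$ exceeds $x'$ and raising one where $x'$ exceeds $x$. Hence $\Int(A)$ is the disjoint union of the sets $\Int(S_i)$, and elements of different such sets are incomparable.
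\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

For $k>R/2$, a $k$-polymer $S$, and a set $X\subseteq L_k$, let
\[
 f(S)\coloneqq\frac{\abs{\partial S}}{n^2}\,,\qquad
 \gamma(S)\coloneqq\frac14\min\{\abs{\partial S},n^2\}\,,\qquad
 H(X)\coloneqq\sum_{A\subseteq X}h(A)\,.
\]
We extend $f$ and $\gamma$ to $\PM$ by reflection. The next lemma is the core of the argument, and Section~\ref{sec:KP} is devoted to its proof.

\begin{lemma}\label{lem:KP}
The following holds for every $k$ with $R/2<k\leq R$.
\begin{enumerate}
\item[$(\mathrm A_k)$] Every $X\subseteq L_k$ satisfies $H(X)\leq2^{\abs X}e^{\abs X/n^2}$. In particular, $h(X)\leq3^{\abs X}$.
\item[$(\mathrm B_k)$] For every $y\in L_{k-1}$, the sum of $w(S)e^{f(S)+\gamma(S)}$ over all $k$-polymers $S$ with $y\in\partial S$ is at most $1/(2n^3)$.
\end{enumerate}
\end{lemma}

Combining $(\mathrm B_{m+1})$ and $(\mathrm B_{R-m+1})$, we find that every $y\in L_m$ satisfies
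\begin{equation}\label{eq:KPy}
 \sum_{S\in\PM\colon y\in N(S)}w(S)e^{f(S)+\gamma(S)}\leq\frac1{n^3}\,.
\end{equation}

We first relate $\Xi$ to antichains. The \emph{defects} of a down-set $I$ are the components of $I\cap L_{m+1}$ and those of $L_{m-1}\setminus I$, the latter being taken with respect to common upper covers. Let $\DD$ be the set of down-sets all of whose defects are polymers. The map $I\mapsto I^*\coloneqq\{\bar x:x\notin I\}$ is an involution on $\II(P)$, and we put $\DD^*\coloneqq\{I^*:I\in\DD\}$.

\begin{lemma}\label{lem:split}
For each set $\mathcal S$ of pairwise compatible polymers, exactly $2^\ell\prod_{S\in\mathcal S}w(S)$ down-sets have $\mathcal S$ as their set of defects, and $\abs\DD=2^\ell\,\Xi$. If $R$ is even, then $\DD=\II(P)$. If $R$ is odd, then $\DD\cup\DD^*=\II(P)$ and $\abs{\DD\cap\DD^*}\leq2^\ell e^{-\ell/n^3}$.
\end{lemma}

\begin{proof}
Fix $A\subseteq L_{m+1}$ and $B\subseteq L_{m-1}$. A down-set $I$ with $I\cap L_{m+1}=A$ and $L_{m-1}\setminus I=B$ contains $N(A)$ and avoids $N(B)$, so these two sets must be disjoint. If they are, then the rest of $I\cap L_m$ is arbitrary. Independently, there are $h(A)$ choices for $I$ above $L_{m+1}$ and $h(\bar B)$ choices below $L_{m-1}$. The number of such $I$ is thus $2^\ell w(A)w(\bar B)$, and Lemma~\ref{lem:mult} gives the first sentence. For even $R$, every defect is a polymer by definition.

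Now let $R$ be odd. Given $I\in\II(P)$, put $A\coloneqq I\cap L_{m+1}$ and $A^*\coloneqq I^*\cap L_{m+1}$, so that $A^*$ is the reflection of $L_m\setminus I$. If $y$ lies in the reflection of $[A^*]$, then every upper cover of $y$ covers an element outside $I$, so $y\notin\partial A$. Together with Lemma~\ref{lem:expansion}(i), this gives
\[
 \abs{[A]}+\abs{[A^*]}\leq\abs{\partial A}+\abs{[A^*]}\leq\ell\,.
\]
One of the two closures thus has size at most $\ell/2$, whence $I\in\DD\cup\DD^*$.

If $I\in\DD$ and $\abs A\geq\ell/100$, then the values $f(S)$ of its defects sum to at least $\ell/(100n^2)$. By~\eqref{eq:KPy}, the number of such $I$ is at most
\[
 2^\ell e^{-\ell/(100n^2)}\prod_{S\in\PM}\big(1+w(S)e^{f(S)}\big)\leq2^\ell\exp\left(-\frac\ell{100n^2}+\frac\ell{n^3}\right).
\]
The same bound holds for the number of $I\in\DD^*$ with $\abs{A^*}\geq\ell/100$. Finally, at most $h(A)h(A^*)$ down-sets share a given pair $(A,A^*)$. By $(\mathrm A_{m+1})$ and Lemma~\ref{lem:count}, at most $(300e)^{\ell/50}\leq2^{\ell/2}$ down-sets satisfy $\abs A,\abs{A^*}<\ell/100$. As $\ell\geq2^n/(tn)$, these three bounds add up to at most $2^\ell e^{-\ell/n^3}$.
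\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Xi\geq1$, Lemma~\ref{lem:split} gives $\alpha(P)=(1+O(e^{-\ell/n^3}))\,\theta\,2^\ell\,\Xi$. This error is admissible because $E_{j+1}\geq2^{-(j+1)n}$. It remains to truncate the expansion of $\log\Xi$.

Summing~\eqref{eq:KPy} over $y\in N(S)$ verifies the hypothesis of Theorem~\ref{thm:KP}. Choose a constant $K>j$ with $te^{-\delta K/8}\leq2^{-(j+1)}$. By~\eqref{eq:tiny}, every polymer satisfies $\gamma(S)\geq\frac18\delta n\min\{\abs S,K\}$. Hence $\sum_{S\in\Gamma}\gamma(S)\geq\delta Kn/8$ whenever $\norm\Gamma>K$. Every cluster is incompatible with some singleton polymer $\{x\}$, and $f(\{x\})\leq1$. Theorem~\ref{thm:KP} therefore yields
\begin{equation}\label{eq:tail}
 \sum_{\norm\Gamma>K}\abs{w(\Gamma)}\leq t^ne^{-\delta Kn/8}\leq2^{-(j+1)n}\leq E_{j+1}\,.
\end{equation}

Next, consider a cluster $\Gamma$ of size $i\leq K$. Each of its polymers $S$ has empty interior and satisfies $\abs{N(S)}\geq\sum_{x\in S}d(x)-\binom K2$. If $x$ minimises $d$ among the elements occurring in $\Gamma$, then $\abs{w(\Gamma)}=O(2^{-id(x)})$. These elements form a connected set in the graph on $L_{m-1}\cup L_{m+1}$ that joins elements comparable to a common element of $L_m$. This graph has maximum degree at most $2n^2$, so by Lemma~\ref{lem:count}, a given $x$ occurs in $O(n^{2i-2})$ clusters of size $i$. Using $d(x)\geq\delta n$, we obtain
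\[
 \sum_{j<\norm\Gamma\leq K}\abs{w(\Gamma)}=O\Bigg(\sum_{i=j+1}^Kn^{2i-2}E_i\Bigg)=O(n^{2j}E_{j+1})\,.
\]
Together with~\eqref{eq:tail}, this proves the formula.

For the structural statement, Lemma~\ref{lem:split} shows that a given polymer $S$ is a defect of at most $w(S)\abs\DD$ members of $\DD$. If $\abs S\geq\delta n$, then $\gamma(S)\geq cn^2$ by~\eqref{eq:tiny}. By~\eqref{eq:KPy}, at most a fraction $\ell e^{-cn^2}$ of $\DD$ has a defect this large. Applying the involution gives the corresponding statement for $\DD^*$. So for all but a fraction $e^{-cn^2}$ of the down-sets $I$, there is $m'\in\{m,R-m\}$ such that all components of $I\cap L_{m'+1}$ and of $L_{m'-1}\setminus I$ have fewer than $\delta n$ elements.

Let $z$ be a maximal element of such an $I$. If $\abs z\geq m'+2$, take $z'\leq z$ of rank $m'+2$. Its lower covers, of which there are at least $\delta n$, lie in one component of $I\cap L_{m'+1}$. If $\abs z\leq m'-2$, take $z'\geq z$ of rank $m'-2$. Its upper covers, again at least $\delta n$ many, lie in one component of $L_{m'-1}\setminus I$. Both cases are impossible, which completes the proof.
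\end{proof}

\section{Verification of the Koteck\'y--Preiss condition}\label{sec:KP}

We prove Lemma~\ref{lem:KP} by downward induction on $k$; none of the constants will depend on $k$. Fix $k>R/2$ and $y_0\in L_{k-1}$. Let $\PM(g)$ be the set of $k$-polymers $S$ with $y_0\in\partial S$ and $\abs{\partial S}=g$. It is empty for $g<\delta n$. When $g$ is small, expansion is strong enough for a direct count.

\begin{lemma}\label{lem:small}
If $(\mathrm A_k)$ holds and $g\leq n^4$, then $\sum_{S\in\PM(g)}w(S)\leq e^{-g/2}$.
\end{lemma}

\begin{proof}
We may assume that $g\geq\delta n$. By Lemma~\ref{lem:expansion}(i), every $S\in\PM(g)$ has size $O(g\log n/n)$. It contains one of the at most $n$ upper covers of $y_0$ and is connected in a graph of maximum degree at most $n^2$. Lemma~\ref{lem:count} thus gives $\abs{\PM(g)}\leq\exp(O(g\log^2n/n))$. As $w(S)\leq3^{\abs S}2^{-g}$ and $\log2>1/2$, the lemma follows.
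\end{proof}

For large $g$, we need containers. The outline of the next proof is Sapozhenko's~\cite{Sap89}, as presented by Galvin~\cite{Gal19}. The new feature is that degree counting is replaced by $\sigma$ in the first two steps and by $\omega$ in the third.

\begin{lemma}\label{lem:containers}
Let $g>n^4$ and $\tau\coloneqq g-a\geq c_0g/n$. There is a family of at most $\exp(O(\tau n^{-1/4}\log n))$ triples $(W,F,Q)$ with
\[
 \abs W\leq n^{10}\tau\,,\qquad Q\subseteq L_k\,,\qquad\abs Q\leq\abs F+O(\tau n^{-1/4})
\]
and the following property. For every $2$-linked $A\subseteq L_k$ with $\abs A=a$, $\abs{\partial A}=g$, and $y_0\in\partial A$, one of the triples satisfies $F\subseteq\partial A\subseteq W$ and $A\subseteq Q$.
\end{lemma}

\begin{proof}
We work in the bipartite graph formed by the edges between $L_k$ and $L_{k-1}$, which has maximum degree at most $n$. Distances and neighbours refer to this graph, and $\partial^+Y$ denotes the set of neighbours of $Y\subseteq L_{k-1}$. Let $\sigma$ and $\omega$ be as in Lemma~\ref{lem:two}. Fix $A$ and write $G\coloneqq\partial A$. We construct a triple for $A$ and count the possible outcomes along the way.

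Since $g/n=O(\tau)$, we have
\[
 \sum_{y\in G}\big(1+C/n-\sigma(y,A)\big)=(1+C/n)g-a=O(\tau)\,,
\]
where the summand for $y$ is at least $\sigma(y,L_k\setminus A)\geq0$. It follows that there are $O(n\tau)$ edges between $G$ and $L_k\setminus A$. It also follows that $G'\coloneqq\{y\in G:\sigma(y,A)\geq\frac12\}$ satisfies $\abs{G\setminus G'}=O(\tau)$.

For $y\in G'$, let $G_y\subseteq G$ be the set of elements other than $y$ that share a neighbour in $A$ with~$y$. The element $y$ has at least $cn$ neighbours in $A$, each of degree at least $\delta n$, and two elements have at most one common neighbour. Hence $\abs{G_y}\geq cn^2$.

\smallskip\noindent\emph{Step 1: Localisation.}
Let $Z$ be a maximal subset of $A$ whose elements have pairwise distance greater than $6$. The balls of radius $3$ around them are disjoint. If $x\in Z$ has a neighbour $y\in G'$, then its ball contains $G_y$. Otherwise, its ball contains at least $\delta n$ elements of $G\setminus G'$. Therefore,
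\[
 \abs Z=O(g/n^2+\tau/n)=O(\tau/n)\,.
\]
Every element of $A$ is within distance $6$ of $Z$. So $Z$ contains an element within distance $7$ of $y_0$, and as $A$ is $2$-linked, $Z$ is connected in the graph joining elements at distance at most $14$. By Lemma~\ref{lem:count} and $\tau\geq c_0n^3$, there are at most $\exp(O(\tau\log n/n))$ possibilities for $Z$.

Let $W$ be the set of elements within distance $9$ of $Z$. Then $\abs W\leq n^{10}\tau$, and $W$ contains every element within distance $2$ of $G$.

\smallskip\noindent\emph{Step 2: A rough approximation.}
Put each element of $G$ into a set $Y_1$ independently with probability $n^{-3/2}$. Define
\[
 X_1\coloneqq\partial^+Y_1\setminus A\qquad\text{and}\qquad F_0\coloneqq\partial(\partial^+Y_1\setminus X_1)\subseteq G\,.
\]
The expected sizes of $Y_1$ and $X_1$ are $O(\tau n^{-1/2})$. An element $y\in G'$ lies in $F_0$ unless $Y_1$ misses $G_y$, which has probability at most $e^{-c\sqrt n}$. Hence the expected size of $G\setminus F_0$ is $O(\tau)$. By Markov's inequality, we can fix an outcome with
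\[
 \abs{Y_1},\abs{X_1}=O(\tau n^{-1/2})\qquad\text{and}\qquad\abs{G\setminus F_0}=O(\tau)\,.
\]

\smallskip\noindent\emph{Step 3: Refinement.}
Let $\psi\coloneqq n^{-1/4}$. Edges of total $\omega$-weight more than $\psi$ number at least $cn^{1/4}$.

Starting from $F_0$, and as long as some $x\in A$ sends $\omega$-weight less than $1-\psi$ into the current set, add all neighbours of $x$ to it. Each round adds at least $cn^{1/4}$ elements of $G\setminus F_0$. The elements $x$ used thus form a set $X_2\subseteq A$ of size $O(\tau n^{-1/4})$. We end with $F_1\coloneqq F_0\cup\partial X_2\subseteq G$, and
\[
 Q_1\coloneqq\{x\in L_k:\omega(x,F_1)\geq1-\psi\}
\]
contains $A$. Since $\omega(G,L_k\setminus A)\leq g-a=\tau$, we have $\abs{Q_1\setminus A}\leq2\tau$.

Starting from $Q_1$, and as long as some $y\in L_{k-1}\setminus G$ sends $\omega$-weight more than $\psi$ into the current set, delete all neighbours of $y$ from it. Each round deletes at least $cn^{1/4}$ elements, none of them in $A$. The elements $y$ used thus form a set $Y_2$ of size $O(\tau n^{-1/4})$, and they are within distance $2$ of $G$. We end with $Q\coloneqq Q_1\setminus\partial^+Y_2\supseteq A$, and
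\[
 F\coloneqq F_1\cup\{y\in L_{k-1}:\omega(y,Q)>\psi\}
\]
is contained in $G$. Now $\omega(y)\leq1$ for all $y\in L_{k-1}$ gives
\begin{align*}
 \abs Q&=\omega(Q,F)+\omega(A,G\setminus F)+\omega(Q\setminus A,L_{k-1}\setminus F)\\
 &\leq\abs F+\psi\abs{G\setminus F}+\psi\abs{Q\setminus A}=\abs F+O(\tau n^{-1/4})\,.
\end{align*}

The triple $(W,F,Q)$ is determined by $Z$ and the four subsets $X_1,X_2,Y_1,Y_2$ of $W$, each of size $O(\tau n^{-1/4})$. Lemma~\ref{lem:count} now gives the claimed number of triples.
\end{proof}

The containers combine well with the weights~\eqref{eq:weight}, because $(\mathrm A_k)$ allows us to sum $h$ over all subsets of a given set at almost no extra cost.

\begin{lemma}\label{lem:large}
If $(\mathrm A_k)$ holds and $g>n^4$, then $\sum_{S\in\PM(g)}w(S)\leq\exp(-gn^{-3/2})$.
\end{lemma}

\begin{proof}
For $S\in\PM(g)$, the closure $[S]$ is $2$-linked and has the same shadow as $S$. Fix a possible value $a$ of $\abs{[S]}$ and put $\tau\coloneqq g-a$. By Lemma~\ref{lem:expansion}(ii) and the definition of a $k$-polymer, we have $\tau\geq c_0g/n$. Assign to each $S\in\PM(g)$ with $\abs{[S]}=a$ a triple that Lemma~\ref{lem:containers} provides for $[S]$. Let $\eta\coloneqq n^{-1/8}$, fix a triple $(W,F,Q)$, and let $\Sigma$ be the sum of $h(S)$ over the polymers assigned to it.

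Suppose first that $\abs F\leq g-\eta\tau$. Then $\abs Q\leq g-\eta\tau/2$. All polymers in question are subsets of~$Q$, so $(\mathrm A_k)$ and $g/n^2=O(\tau/n)$ give
\[
 \Sigma\leq H(Q)\leq2^{g-\eta\tau/2}e^{g/n^2}\leq2^ge^{-\eta\tau/3}\,.
\]

Suppose instead that $\abs F>g-\eta\tau$. Then $\partial S\setminus F$ is a subset of $W$ of size less than $\eta\tau$. By Lemma~\ref{lem:count}, there are at most $\exp(O(\eta\tau\log n))$ possibilities for $\partial S$, and each of them determines the closure $[S]$. Applying $(\mathrm A_k)$ to these closures, we obtain
\[
 \Sigma\leq\exp(O(\eta\tau\log n))\cdot2^{g-\tau}e^{g/n^2}\leq2^ge^{-\eta\tau/3}\,.
\]

Summing over all triples, we see that the polymers with $\abs{[S]}=a$ have total weight at most $e^{-\eta\tau/4}\leq\exp(-c_0gn^{-9/8}/4)$. There are at most $g$ values of $a$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:KP}]
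Statement $(\mathrm A_R)$ is clear, since $h\equiv1$ on subsets of the top level. If $(\mathrm A_k)$ holds, then Lemmas~\ref{lem:small} and~\ref{lem:large} bound the sum in $(\mathrm B_k)$ by
\[
 \sum_{\delta n\leq g\leq n^4}\exp\left(-\frac g2+\frac g{n^2}+\frac g4\right)+\sum_{g>n^4}\exp\left(-\frac g{n^{3/2}}+\frac g{n^2}+\frac{n^2}4\right)\leq\frac1{2n^3}\,.
\]
So $(\mathrm A_k)$ implies $(\mathrm B_k)$.

It remains to show that $(\mathrm B_{k+1})$ implies $(\mathrm A_k)$ for $k>R/2$. The number $H(X)$ counts the pairs $(A,J)$ with $A\subseteq X$ and $J\in\II(\Int(A))$. We group them according to $A'\coloneqq J\cap L_{k+1}$. Given $A'$, the set $A$ is arbitrary subject to $\partial A'\subseteq A\subseteq X$, and there are $h(A')$ choices for the rest of $J$. As $k+1>R/2+1$, all components of $A'$ are $(k+1)$-polymers. Letting $S$ range over the $(k+1)$-polymers, we deduce from Lemma~\ref{lem:mult} that
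\[
 H(X)=2^{\abs X}\sum_{A'\colon\partial A'\subseteq X}w(A')
 \leq2^{\abs X}\prod_{S\colon\partial S\subseteq X}\big(1+w(S)\big)
 \leq2^{\abs X}\exp\Bigg(\sum_{y\in X}\,\sum_{S\colon y\in\partial S}w(S)\Bigg).
\]
By $(\mathrm B_{k+1})$, the last exponent is at most $\abs X/n^2$, as required.
\end{proof}

\section{Concluding remarks}

We first note that the terms of Theorem~\ref{thm:grid} are easy to evaluate. The total weight of the clusters of a given size whose elements include $x$ depends only on how often each value occurs among the coordinates of $x$. For fixed $t$ and $i$, the term $T_i$ can therefore be computed in time polynomial in $n$, although the poset has exponential size.

Secondly, the threshold $\lfloor2\log_2t\rfloor$ is not always the best possible. By~\eqref{eq:Ei}, it suffices to keep the terms $T_i$ with $\lambda_i\geq1$, as we did in Theorem~\ref{thm:four}.

Our results concern chains of bounded length. If $t$ grows with $n$, the expansion between the middle levels deteriorates to order $1/(t^2n)$, and the sampling in Step~2 of Lemma~\ref{lem:containers} eventually becomes too expensive. It would be interesting to know whether $\log_2\alpha([t]^n)=(1+e^{-\Omega(n)})\ell$ holds uniformly in $t$. For fixed $t$, this follows from Theorem~\ref{thm:grid}, because $\lambda\leq t/\sqrt2$.

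Finally, the containers use little about the poset beyond expansion, bounded codegrees, and the two weightings of Lemma~\ref{lem:two}. One may thus hope to treat Cartesian powers of other posets with the normalised matching property and log-concave level sizes in the same way.

\section*{Appendix}

To prove Lemma~\ref{lem:flow}, we describe a random rule that lowers one coordinate and turns the uniform distribution on a level into the uniform distribution on the level below.

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
We define the rule by recursion on the dimension. Consider a box of dimension $r$ and top rank $R_r$, and let $1\leq s\leq R_r$. Let $M$ denote the level sizes of the box formed by the first $r-1$ coordinates; if $r=1$, then $M$ is the indicator function of $0$. The last coordinate of a uniform element of rank $s$ equals $i\in\{0,\dots,t_r-1\}$ with probability
\[
 p_s(i)\coloneqq\frac{M(s-i)}{\sum_{l=0}^{t_r-1}M(s-l)}\,.
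\]
Put $\Delta_i\coloneqq\sum_{l<i}(p_{s-1}(l)-p_s(l))$, so that $\Delta_0=\Delta_{t_r}=0$.

We claim that $0\leq\Delta_i\leq p_s(i)$ for $0\leq i<t_r$. Up to a positive factor, $\Delta_i$ equals
\[
 \sum_{0\leq l<i\leq l'<t_r}\big(M(s-1-l)M(s-l')-M(s-l)M(s-1-l')\big)\,,
\]
which is non-negative by Lemma~\ref{lem:levels}(i). For the upper bound, let $\mu\coloneqq\sum_{0\leq l<i}M(s-1-l)$ and $\nu\coloneqq\sum_{i\leq l<t_r}M(s-1-l)$. Then
\[
 p_s(i)-\Delta_i=\frac{\mu+M(s)}{\mu+M(s)+\nu-M(s-t_r)}-\frac\mu{\mu+\nu}\geq0\,.
\]
Note also that $\Delta_s=p_s(s)$ if $s<t_r$.

Given $x$ of rank $s$ with $x_r=i$, the rule lowers the last coordinate with probability $q\coloneqq\Delta_i/p_s(i)$. Otherwise, it is applied to the first $r-1$ coordinates. This is well defined, because $q=0$ if $i=0$ and $q=1$ if $i=s$. If $x$ is uniform, then the last coordinate of the outcome equals $i$ with probability $p_s(i)-\Delta_i+\Delta_{i+1}=p_{s-1}(i)$. In both ways in which this can happen, the other coordinates are uniform of rank $s-1-i$, by induction. Hence the outcome is uniform of rank $s-1$.

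We next show that
\begin{equation}\tag{A.1}\label{eq:q}
 q=O(\eta)\,,\qquad\text{where}\quad\eta\coloneqq\frac{\abs{s-R_r/2}+1}r\,.
\end{equation}
As $q\leq1$, we may assume that $\eta$ is below a small constant. Then Lemma~\ref{lem:levels}(ii) gives $M(u+1)/M(u)=1+O(\eta)$ for $s-t_r\leq u<s$. Thus all values of $p_s$ and $p_{s-1}$ are $1/t_r+O(\eta)$, which proves~\eqref{eq:q}.

Now order the $n$ coordinates of $P$ uniformly at random and apply the rule in this order. Let $\omega(xy)$ be the probability that $x\in L_k$ is turned into $y$. Then $\omega(x)=1$. Since every order preserves uniformity, we also have $\omega(y)=\abs{L_k}/\abs{L_{k-1}}$.

Finally, suppose that $\abs{k-R/2}\leq t$. Fix $x\in L_k$ and a coordinate $i$, and let $z_l\coloneqq x_l-(t_l-1)/2$. Then $\abs{z_l}\leq t$ and $\abs{\sum_lz_l}\leq t$. Condition on $i$ being in position $r$, and let $J$ be the set of coordinates in the first $r$ positions. By~\eqref{eq:q}, coordinate $i$ is lowered with probability at most
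\[
 \frac Cr\cdot\mathbb E\bigg[\Big|\sum_{l\in J}z_l\Big|+1\bigg]\,.
\]
The set $J\setminus\{i\}$ is a sample without replacement from the other coordinates. So $\sum_{l\in J}z_l$ has mean $O(1)$ and variance $O(r)$, and the displayed quantity is $O(r^{-1/2})$. Averaging over $r\in\{1,\dots,n\}$ shows that every edge has weight $O(n^{-1/2})$.
\end{proof}

\end{document}
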